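\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\OO}{\mathsf{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\CT}{CT}

\keywords{Orbit Dirichlet series, natural boundaries, multiset permutations,
unitary factors, Jacobi polynomials, Krawtchouk polynomials}

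\begin{document}
\title[Orbit Dirichlet series and two conjectures]{Orbit Dirichlet series
and two conjectures of Carnevale and Voll}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carnevale and Voll established natural boundaries for the orbit Dirichlet
series of certain Cartesian products of maps. For products of two maps
their result depends on a conjecture about binomial sums. We make it
unconditional, and we prove both conjectures of their paper.

First, we show that $\sum_j(-1)^j\binom aj\binom bj$ vanishes only if
$a=b$ is odd. Second, we determine the unitary factors of the generating
polynomial of descent number and major index on the permutations of an
arbitrary multiset.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $T$ be a map from a set to itself which has, for each $n\in\N$, a
finite number $\OO_T(n)$ of closed orbits of length $n$. Its \emph{orbit
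Dirichlet series} is $\dd_T(s)=\sum_{n\ge1}\OO_T(n)n^{-s}$. For $r\in\N$,
choose a map $T_r$ with
$$\dd_{T_r}(s)=\zeta(s)\zeta(s-1)\cdots\zeta(s-r+1),$$
the subgroup zeta function of $\Z^r$. To a partition
$\lambda=(\lambda_1,\dots,\lambda_m)$ of $N$ we attach the Cartesian
product $T_\lambda=T_{\lambda_1}\times\dots\times T_{\lambda_m}$.

Let $S_\lambda$ be the set of words $w=w_1\cdots w_N$ in which each letter
$i\in\{1,\dots,m\}$ occurs $\lambda_i$ times. Put
$\Des(w)=\{j\mid w_j>w_{j+1}\}$, let $\des(w)$ and $\maj(w)$ be the
cardinality and the sum of this set, and let
$$C_\lambda(x,q)=\sum_{w\in S_\lambda}x^{\des(w)}q^{\maj(w)}.$$
Carnevale and Voll \cite[Theorem~1.1]{CV} proved that
\begin{equation}\label{eq:euler}
\dd_{T_\lambda}(s)=\prod_{i=0}^{N-1}\zeta(s-i)
\prod_{p\text{ prime}}C_\lambda(p^{-1-s},p).
\end{equation}
If $m=1$ or $\lambda=(1,1)$, this function is meromorphic on $\C$. In all
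other cases they continued it to $\real(s)>N-2$. They showed that it can be
continued no further if $m>2$, or if $m=2$ and $\lambda_1=\lambda_2$; see
\cite[Theorems~4.1 and~4.2]{CV}. The case $\lambda=(1,1,1)$ is due to
Pakapongpun and Ward \cite{PW}. For $m=2$ and $\lambda_1>\lambda_2$, the
natural boundary in \cite{CV} is conditional on Conjecture~A of that paper.
Our first result requires no such hypothesis.

\begin{thm}\label{thm:boundary}
Let $\lambda\neq(1,1)$ be a partition of $N$ with at least two parts. Every
point of the line $\real(s)=N-2$ is a limit of zeros of the meromorphic
continuation of $\dd_{T_\lambda}(s)$ to $\real(s)>N-2$. In particular, this
line is a natural boundary.
\end{thm}

Conjecture~A of \cite{CV} asserts that
$C_{(a,b)}(-1,1)=\sum_j(-1)^j\binom aj\binom bj$ is nonzero for $a>b$.
Equivalently, the Jacobi polynomial $P_b^{(0,a-b)}$ does not vanish at $0$.
Our second and principal result is that this is true.

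\begin{thm}\label{thm:nonzero}
Let $a,b\in\N_0$. Then
$$\sum_{j\ge0}(-1)^j\binom aj\binom bj=0$$
if and only if $a=b$ and this number is odd.
\end{thm}

Stanton had observed that the conjecture holds for $a\ge b(b+1)$; see
\cite[Section~2.2]{CV}. The strongest earlier results known to us are due
to Habsieger \cite{Hab}. Combining explicit saddle point estimates with
computer calculations, he proved it for $a\ge5.8362\,b$, for $b\le240$, for
$a-b\le701$, and in some ranges with $a-b=O(\sqrt b)$. He also showed that,
for each fixed ratio $a/b$, the exceptions have density zero. For
$1<a/b<3+2\sqrt2$ the main term of his asymptotic formula oscillates, and
so does not exclude individual zeros. Our proof is arithmetic. It uses none
of these results, and its numerical steps can be checked by hand.

A nonconstant polynomial in $\Z[x,q]$ is \emph{unitary} if it has the form
$F(x^\alpha q^\beta)$, where $\alpha,\beta\in\N_0$ and all complex roots of
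$F\in\Z[Y]$ lie on the unit circle. Unitary factors of $C_\lambda$
contribute only zeta factors to~\eqref{eq:euler}. Our third result is
Conjecture~B of \cite{CV}.

\begin{thm}\label{thm:unitary}
The polynomial $C_\lambda(x,q)$ has a unitary factor if and only if
$\lambda=(r^m)$ with $r$ odd and $m$ even. In that case it is the product of
$1+xq^{rm/2}$ and a polynomial without unitary factors.
\end{thm}

The case $\lambda=(1^m)$ is treated in \cite{CV}, and the case
$\lambda=(r,r)$ with $r$ odd in \cite{Car}. Theorem~\ref{thm:unitary} also
settles the reformulations of the conjecture in \cite{Car} and \cite{CT}.
The latter concerns the numerators of Denert's genus zeta functions of
hereditary orders. Note that for $m>2$ the theorem cannot be proved just by
setting $q=1$: for instance, $C_{(3,1,1)}(x,1)=(1+x)(1+9x)$.

In Section~\ref{sec:two} we study the derivative of $C_{(a,b)}(x,1)$ at a
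hypothetical zero $x=-1$. We determine its valuations at all odd primes,
bound its valuation at $2$, and bound its absolute value from below. In
Section~\ref{sec:proofs} we show that these facts are incompatible unless
$a=b$, and we prove Theorem~\ref{thm:unitary} by a separate argument.
Section~\ref{sec:analytic} contains the proof of
Theorem~\ref{thm:boundary}. It is independent of the other two theorems, so
the hypothesis made in \cite{CV} turns out to be both true and dispensable.

Several of our tools have precedents. The expansion used in
Lemma~\ref{lem:frob} is a standard device for proving Dwork-type
congruences; cf.\ \cite{BV}. We estimate products of primes by factorial
ratios in the manner of Chebyshev, and the ratio in Lemma~\ref{lem:ratio}
is a variant of the super Catalan numbers~\cite{Ges}. Bounds for the
$p$-adic valuation of the derivative at a root also play a part in Deng's
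recent work on the irreducibility of Legendre polynomials \cite{Deng}; see
\cite{ND} for related work on Jacobi polynomials. We use no result of these
two papers. Our polynomials are not always irreducible, even for $a>b$:
one has $C_{(8,2)}(x,1)=(1+2x)(1+14x)$. Section~\ref{sec:analytic} follows
the method of Estermann~\cite{Est}, and starts from the same expansion of
the Euler factors as the proof in \cite{CV}, which relies on
\cite[Chapter~5]{dSW}.

\subsection{Notation}
We put $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and $[n]=\{1,\dots,n\}$. The
letter $p$ denotes a prime, $v_p$ the $p$-adic valuation, and $\Zp$ the
ring of $p$-adic integers. We write
$a^{\underline i}=a(a-1)\cdots(a-i+1)$, and $\CT(f)$ for the constant term
of a Laurent polynomial $f$. The least common multiple of $1,\dots,n$ is
$L(n)$, and its odd part is $\ell(n)$. For a prime power $Q=p^i$, $i\ge1$,
we abbreviate $n_Q=\fl{n/Q}$. For a finite set $\EE$ of prime powers we put
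$\Pi(\EE)=\prod_{p^i\in\EE}p$. Thus $L(n)=\Pi(\{Q\mid Q\le n\})$.

\section{Descent polynomials on two letters}\label{sec:two}

For $a,b\in\N_0$ we define the integers
$$K(a,b)=\sum_{j\ge0}(-1)^j\binom aj\binom bj,\qquad
D(a,b)=\sum_{j\ge0}(-1)^jj\binom aj\binom bj.$$
Both are symmetric in $a$ and $b$. Up to sign, they are the value and the
derivative at $x=-1$ of $C_{(a,b)}(x,1)=\sum_j\binom aj\binom bjx^j$.

In Sections~\ref{subsec:rec} and~\ref{subsec:cong} we fix an odd prime $p$.
Let $I(a,b)$ be the ideal of $\Zp$ generated by $K(a,b)$ and $D(a,b)$. We
call the pair $(a,b)$ \emph{$p$-special} if
$$v_p(K(a,b))>v_p(D(a,b)),$$
where $v_p(0)=\infty$.

\subsection{Recurrences}\label{subsec:rec}

\begin{lem}\label{lem:rec}
For $a\ge1$ and $b\ge0$,
\begin{align}
D(a,b)&=a\bigl(K(a,b)-K(a-1,b)\bigr),\label{eq:rec1}\\
D(a,b)&=2D(a-1,b)-bK(a-1,b).\label{eq:rec2}
\end{align}
Consequently $aI(a-1,b)\subseteq I(a,b)$ and $aI(a,b)\subseteq I(a-1,b)$.
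\end{lem}

\begin{proof}
The first identity follows from
$j\binom aj=a\bigl(\binom aj-\binom{a-1}j\bigr)$. As
$j\binom bj=(b-j+1)\binom b{j-1}$, we have
$$D(a,b)-D(a-1,b)=\sum_{j\ge1}(-1)^jj\binom{a-1}{j-1}\binom bj
=-\sum_{i\ge0}(-1)^i(b-i)\binom{a-1}i\binom bi,$$
which is the second identity. The inclusions follow by solving the two
equations for either pair of values, since $2$ is a unit of $\Zp$.
\end{proof}

The same statements hold with the roles of $a$ and $b$ exchanged. As
$I(0,0)=\Zp$, we see that $a!\,b!\in I(a,b)$. In particular, $K(a,b)$ and
$D(a,b)$ never vanish simultaneously.

\begin{lem}\label{lem:diag}
Let $a\ge b\ge0$. If $a=b$ is odd, then $K(a,b)=0$. If $b=0$, or $a=b$ is
even, or $a-b\in\{1,2\}$, then $K(a,b)\ne0$ and $(a,b)$ is not $p$-special.
\end{lem}

\begin{proof}
We have $K(a,0)=1$. The substitution $j\mapsto b-j$ shows that $K(b,b)=0$
for odd $b$, and that $2D(b,b)=bK(b,b)$ for even $b$. Applying
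\eqref{eq:rec1} and \eqref{eq:rec2} twice, we find that the nonzero vector
$(K(a,b),D(a,b))$ is proportional to the vector in the following table.
$$\begin{array}{c|ccc}
&a=b&a=b+1&a=b+2\\\hline
b\text{ even}&(2,\,b)&(1,\,0)&(2,\,-b(b+2))\\
b\text{ odd}&(0,\,1)&(1,\,b+1)&(2,\,b+2)
\end{array}$$
Except when $a=b$ is odd, the first coordinate is a unit of $\Zp$.
\end{proof}

\subsection{Congruences}\label{subsec:cong}

\begin{lem}\label{lem:frob}
For all $a,b\in\N_0$,
$$K(pa,pb)\equiv K(a,b)\quad\text{and}\quad D(pa,pb)\equiv pD(a,b)
\pmod{p^2I(a,b)}.$$
\end{lem}

\begin{proof}
Put $f_{a,b}(x)=(1-x)^a(1+x^{-1})^b$, so that $K(a,b)=\CT(f_{a,b})$. Let
$0\le i\le a$ and $0\le j\le b$, and let $h\in\Z[x^{\pm1}]$ have all its
exponents between $-j$ and $i$. We claim that
\begin{equation}\label{eq:inI}
a^{\underline i}\,b^{\underline j}\,\CT(hf_{a-i,b-j})\in I(a,b).
\end{equation}
Indeed, $h$ is a $\Z$-linear combination of the $(1-x)^l$ with
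$0\le l\le i$ and the $(1+x^{-1})^l$ with $0\le l\le j$. So
$\CT(hf_{a-i,b-j})$ is a $\Z$-linear combination of numbers $K(a-i',b-j')$
with $0\le i'\le i$ and $0\le j'\le j$. The claim now follows by repeated
use of Lemma~\ref{lem:rec}.

Write $(1-x)^p=1-x^p+pu$ and $(1+x^{-1})^p=1+x^{-p}+pv$. Here
$u,v\in\Z[x^{\pm1}]$, the exponents of $u$ lie between $1$ and $p-1$, and
those of $v$ lie between $1-p$ and $-1$. Define
$\Psi(\sum_ng_nx^n)=\sum_ng_{pn}x^n$. Then
$\CT(g(x)h(x^p))=\CT(\Psi(g)h)$, and the binomial theorem gives, for any
$g\in\Z[x^{\pm1}]$,
\begin{equation}\label{eq:expand}
\CT(gf_{pa,pb})=\sum_{i=0}^a\sum_{j=0}^b\frac{p^{i+j}}{i!\,j!}\,
a^{\underline i}\,b^{\underline j}\,
\CT\bigl(\Psi(gu^iv^j)f_{a-i,b-j}\bigr).
\end{equation}
For $n=i+j\ge1$ we have $v_p(i!\,j!)\le v_p(n!)\le(n-1)/2$. Hence
$p^{i+j}/(i!\,j!)$ is divisible by $p$ in $\Zp$, and by $p^2$ if $n\ge2$.

Take $g=1$ in \eqref{eq:expand}. The term with $i=j=0$ is $K(a,b)$. The
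terms with $i+j=1$ vanish, because $\Psi(u)=\Psi(v)=0$. The exponents of
$\Psi(u^iv^j)$ lie between $-j$ and $i$, so by \eqref{eq:inI} all other
terms lie in $p^2I(a,b)$. This proves the first congruence.

The second is trivial for $a=0$. For $a\ge1$, equation \eqref{eq:rec1}
reads $D(a,b)=-a\CT(xf_{a-1,b})$. Therefore
$$D(pa,pb)=-pa\,\CT(gf_{p(a-1),pb}),\qquad\text{where }g=x(1-x)^{p-1}.$$
Expand this by \eqref{eq:expand}, with $a-1$ in place of $a$. As
$\Psi(g)=x$, the term with $i=j=0$ contributes $pD(a,b)$. The exponents of
$\Psi(gu^iv^j)$ lie between $-j$ and $i+1$, and
$a\cdot(a-1)^{\underline i}=a^{\underline{i+1}}$. So \eqref{eq:inI}, with
$i+1$ in place of $i$, shows that all other contributions lie in
$p^2I(a,b)$.
\end{proof}

\begin{pro}\label{pro:gcd}
For all $a,b\in\N_0$ and every odd prime $p$,
$$v_p\bigl(\gcd(K(a,b),D(a,b))\bigr)
=\bigl|\{i\in\N\mid(a_{p^i},b_{p^i})\text{ is $p$-special}\}\bigr|.$$
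\end{pro}

\begin{proof}
By Lemma~\ref{lem:rec}, $I(a,b)=I(a-1,b)$ if $p\nmid a$, and likewise for
$b$. Hence $I(a,b)=I(pa_p,pb_p)$. Let $J\neq0$ be the ideal generated by
$K(a_p,b_p)$ and $pD(a_p,b_p)$. Since $p^2I(a_p,b_p)\subseteq pJ$,
Lemma~\ref{lem:frob} shows that the two generators of $I(pa_p,pb_p)$ are
congruent to those of $J$ modulo $pJ$. So $I(pa_p,pb_p)=J$, that is,
$$I(a,b)=\begin{cases}
pI(a_p,b_p)&\text{if $(a_p,b_p)$ is $p$-special,}\\
I(a_p,b_p)&\text{otherwise.}
\end{cases}$$
Now iterate until the pair $(0,0)$ is reached.
\end{proof}

\subsection{Gaussian quadrature}

\begin{pro}\label{pro:quad}
Suppose that $a\ge b\ge1$ and $K(a,b)=0$. Put $N=a+b$ and $D=D(a,b)$. Then
$2D$ divides $L(N)$, and
\begin{equation}\label{eq:lower}
2D^2\ge N\binom{N-1}j\qquad\text{for }0\le j\le2b-1.
\end{equation}
\end{pro}

\begin{proof}
Let $d=a-b$. By \cite[(4.3.2)]{Sze},
$$y(t):=P_b^{(0,d)}(1-2t)=\sum_{j=0}^b(-1)^j\binom aj\binom bjt^j(1-t)^{b-j}
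\in\Z[t].$$
This polynomial has $b$ simple zeros $t_1,\dots,t_b$, all in $(0,1)$. The
Gauss--Jacobi quadrature formula \cite[Theorem~3.4.1 and (15.3.1)]{Sze},
transferred to $[0,1]$, states that
\begin{equation}\label{eq:quad}
\int_0^1(1-t)^dg(t)\,dt=\sum_{\nu=1}^b
\frac{g(t_\nu)}{t_\nu(1-t_\nu)\,y'(t_\nu)^2}
\end{equation}
for all polynomials $g$ of degree at most $2b-1$. Our assumption gives
$y(1/2)=0$ and $y'(1/2)=2^{2-b}D$. So $1/2$ is one of the nodes, and its
weight is $4^{b-1}/D^2$.

By Gauss's lemma, $h(t)=y(t)/(1-2t)$ lies in $\Z[t]$. It has degree $b-1$,
vanishes at all other nodes, and satisfies $h(1/2)=-2^{1-b}D$. Taking
$g=t^bh$ in \eqref{eq:quad}, we get
$$\int_0^1(1-t)^dt^bh(t)\,dt=-\frac1{2D}.$$
The integrand lies in $\Z[t]$ and has degree $N-1$, so the integral lies in
$L(N)^{-1}\Z$. Hence $2D$ divides $L(N)$.

Next take $g=t^j(1-t)^{2b-1-j}$. All terms on the right of \eqref{eq:quad}
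are positive, and the one for the node $1/2$ equals $1/(2D^2)$. The left
side is $j!\,(N-1-j)!/N!$. This proves \eqref{eq:lower}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:nonzero} and~\ref{thm:unitary}}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:nonzero}}
Rosser and Schoenfeld \cite[Theorem~12]{RS} proved that
$\log L(n)<1.03883\,n$ for $n\ge1$. Since $\frac32\log2>1.0397$, this gives
the first of the bounds
\begin{equation}\label{eq:L}
L(n)<2^{3n/2}\quad(n\ge1),\qquad L(n)\ge2^n\quad(n\ge7).
\end{equation}
The second is due to Nair \cite{Nair}. It follows that, for $n\ge1$,
\begin{equation}\label{eq:ell}
\ell(n)<\frac2{n+1}\,2^{3n/2}\qquad\text{and}\qquad\ell(n)\le2^{3(n-1)/2}.
\end{equation}
Indeed, the largest power of $2$ not exceeding $n$ is at least $(n+1)/2$.
It is at least $4$ if $n\ge4$, and the second inequality is clear for
$n\le3$. We also use the standard estimates
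$4^n/(2\sqrt n)\le\binom{2n}n\le4^n/\sqrt{\pi n}$, of which the first is
strict for $n\ge2$. They imply that
\begin{equation}\label{eq:central}
\frac{2^n}{\sqrt{2n+2}}\le\binom n{\fl{n/2}}\le2^n\sqrt{\frac2{\pi n}}
\qquad(n\ge1).
\end{equation}

The next lemma disposes of small values of $a$.

\begin{lem}\label{lem:small}
If $2\le b\le a-3$ and $a\le48$, then $K(a,b)\ne0$.
\end{lem}

\begin{proof}
Let $p\ge a-2$ be a prime, so that $p>b\ge2$. For $j\le b$, the polynomial
$\binom Xj$ has $p$-integral coefficients. Hence $K(a,b)$ is congruent
modulo $p$ to $\sum_j(-1)^j\binom{a-p}j\binom bj$. For
$a-p=2,1,0,-1,-2,-3$ this sum equals, respectively,
$$\tfrac12(b^2-5b+2),\quad1-b,\quad1,\quad2^b,\quad2^{b-1}(b+2),\quad
2^{b-3}(b^2+7b+8).$$
As $2\le b\le a-3$, the four middle values are prime to $p$. So we are done
if one of $a-1,a,a+1,a+2$ is prime. For $a\le48$ this leaves only
$a=25,26,33,34$, where we take $p=23,29,31,37$, respectively. Both
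quadratic polynomials in the list have discriminant $17$. The four primes
are congruent to $6,12,14,3$ modulo $17$, and these are nonresidues. By
quadratic reciprocity, neither polynomial has a root modulo any of them.
\end{proof}

\begin{lem}\label{lem:ratio}
Let $b,k\in\N$ and $a\ge b+2k+1$, and let $\EE$ be the set of prime powers
$Q$ for which $a_Q=b_Q$ is odd. Then
$$\Pi(\EE)\le\binom b{\fl{b/2}}\prod_{i=1}^k\frac{4(2i+1)}{b+2i}.$$
\end{lem}

\begin{proof}
Put $e=2k+1$, $c=b+e$ and
$$M=\frac{b!\,e!}{\fl{b/2}!\,\fl{e/2}!\,\fl{c/2}!}
=\binom b{\fl{b/2}}\prod_{i=1}^k\frac{2(2i+1)}{\ce{b/2}+i}.$$
It suffices to show that $M$ is an integer divisible by $\Pi(\EE)$. By
Legendre's formula, $v_p(M)$ is the sum, over $Q=p,p^2,\dots$, of
$$\ce{b_Q/2}+\ce{e_Q/2}-\fl{c_Q/2}.$$
These numbers are nonnegative, because $c_Q\le b_Q+e_Q+1$. If $Q\in\EE$,
then $c_Q=b_Q$ is odd, since $b\le c\le a$. So the corresponding number is
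at least~$1$.
\end{proof}

We now prove the theorem. By symmetry and Lemma~\ref{lem:diag}, it suffices
to derive a contradiction from the assumption that $K(a,b)=0$ and $a>b$.
Put
$$N=a+b,\qquad d=a-b,\qquad k=\fl{(d-1)/2},\qquad D=D(a,b).$$
Lemmas~\ref{lem:diag} and~\ref{lem:small} and the formula $K(a,1)=1-a$ show
that
$$b\ge2,\qquad d\ge3,\qquad k\ge1,\qquad a\ge49.$$

Let $\EE$ be the set of prime powers $Q$ for which $a_Q=b_Q$ is odd. Let
$Q$ be a power of an odd prime $p$ such that $(a_Q,b_Q)$ is $p$-special. By
Lemma~\ref{lem:diag} we have $Q\le b$, and either $Q\in\EE$ or
$a_Q-b_Q\ge3$. In the latter case $d>2Q$, so $Q\le k$. Since $K(a,b)=0$,
Proposition~\ref{pro:gcd} computes $v_p(D)$. Thus the odd part of $D$
divides both $\ell(b)$ and $\ell(k)\Pi(\EE)$. By
Proposition~\ref{pro:quad}, $2^{v_2(D)}\le N/2$. Therefore
\begin{equation}\label{eq:upper}
|D|\le\frac N2\,\ell(b)\qquad\text{and}\qquad
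|D|\le\frac N2\,\ell(k)\,\Pi(\EE).
\end{equation}
We distinguish four cases according to the size of $a/b$.

\smallskip\noindent\emph{Case 1: $a\ge3b$.}
From \eqref{eq:lower} with $j=2b-1$, \eqref{eq:upper} and \eqref{eq:ell} we
obtain
$$\frac2N\binom{N-1}{2b-1}\le\ell(b)^2\le8^{b-1}.$$
For fixed $b$, the left side increases with $N$. As $N\ge4b$, it is at least
$$\frac1{4b}\binom{4b}{2b}>\frac{16^b}{8b\sqrt{2b}}\ge8^{b-1},$$
where we used that $4^b\ge2b^3$ for all $b\in\N$. This is a contradiction.

\smallskip
In the remaining cases $a<3b$, so we may take $j=\fl{(N-1)/2}$ in
\eqref{eq:lower}. With \eqref{eq:central} this yields
\begin{equation}\label{eq:big}
|D|\ge2^{N/2}(N/32)^{1/4}>2^{N/2}.
\end{equation}

\smallskip\noindent\emph{Case 2: $2b\le a<3b$.}
Here $a_Q\ge2b_Q$ for all $Q$, so $\EE$ is empty. Also $k<d/2<N/4$. By
\eqref{eq:upper} and \eqref{eq:ell}, $|D|<N\,2^{3N/8-5/2}$. As $N>49$, this
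is less than $2^{N/2}$, contradicting \eqref{eq:big}.

\smallskip\noindent\emph{Case 3: $4b/3\le a<2b$.}
If $a_Q=b_Q=n\ge1$, then $a/b<(n+1)/n$, so $n<3$. Hence every $Q\in\EE$
satisfies $a/2<Q\le b$, and \eqref{eq:L} gives
$$\Pi(\EE)\le\frac{L(b)}{L(\fl{a/2})}<2^{3b/2-(a-1)/2}.$$
Since $d/2-1\le k\le(d-1)/2$, we have $\ell(k)<(4/d)\,2^{3(d-1)/4}$ by
\eqref{eq:ell}. Thus \eqref{eq:upper} implies that
$$|D|<\frac{2N}d\,2^{N/2-(d+1)/4}.$$
Comparing fourth powers with \eqref{eq:big}, we get $2^dd^4<256N^3$. In the
present case $N\le7d$, so $2^dd<256\cdot343=87808$. But $d\ge a/4>12$, and
$2^{13}\cdot13=106496$. This is a contradiction.

\smallskip\noindent\emph{Case 4: $a<4b/3$.}
Here $b>3d$, so $b\ge6k+4$ and $N<7b/3$. Also $b>3a/4$, so $b\ge37$.
Combining \eqref{eq:upper} with Lemma~\ref{lem:ratio}, \eqref{eq:ell} and
\eqref{eq:central}, we find that
$$\frac{|D|}{2^{b+k}}\le\frac{3N}{b+2}\sqrt{\frac2{\pi b}}\;
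\prod_{i=2}^k\frac{2^{5/2}(2i+1)}{b+2i}.$$
The factor in front of the product is less than
$7\sqrt{2/(37\pi)}<0.92$. The function $u\mapsto\log(u/(b-1+u))$ is concave
for $u>0$, and for $k\ge2$ the mean of $5,7,\dots,2k+1$ is $k+3$. So the
product is at most $\gamma^{k-1}$, where
$$\gamma=2^{5/2}\rho,\qquad\rho=\frac{k+3}{b+k+2}.$$
If $k\le5$, then $\rho\le(k+3)/(k+39)<3/16$. If $k\ge6$, then
$\rho\le(k+3)/(7k+6)\le3/16$. Hence $\gamma^2\le9/8$ for all $k$. For
$k\ge9$ we even have $\rho\le4/23<2^{-5/2}$, that is, $\gamma<1$. It follows
that $\gamma^{k-1}\le(9/8)^{7/2}<1.52$ for all $k$. Therefore
$$|D|<0.92\cdot1.52\cdot2^{b+k}<2^{b+k+1/2}\le2^{N/2},$$
contradicting \eqref{eq:big}. This completes the proof of
Theorem~\ref{thm:nonzero}.\qed

\subsection{Proof of Theorem~\ref{thm:unitary}}
We begin with a reduction which is essentially in \cite[Section~2.2]{CV}.
Simion \cite[Corollary~2]{Sim} proved that all roots of $C_\lambda(x,1)$
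are real, negative and simple. Suppose that $F(x^\alpha q^\beta)$ is a
unitary factor of $C_\lambda$. Then $\alpha\ge1$, because
$C_\lambda(0,q)=1$. As $F(x^\alpha)$ divides $C_\lambda(x,1)$, it is a
constant multiple of $1+x$. So the factor is a constant multiple of
$1+xq^\beta$. Its cofactor has no unitary factor, since otherwise $-1$
would be a double root of $C_\lambda(x,1)$. The theorem is therefore a
consequence of the following proposition.

\begin{pro}\label{pro:linear}
Let $k\in\N_0$. Then $C_\lambda(-q^{-k},q)=0$ in $\Q(q)$ if and only if
$\lambda=(r^m)$ with $r$ odd, $m$ even and $k=rm/2$.
\end{pro}

\begin{proof}
If $k=0$ or $k\ge N$, then $\maj(w)\ne k\des(w)$ for every word $w$ with a
descent, so $C_\lambda(-q^{-k},q)$ has constant term $1$. We may thus assume
that $k\in[N-1]$.

Let $r=\lambda_1$ and let $(\mu_1,\dots,\mu_r)$ be the partition conjugate
to $\lambda$. Put $\mu_i=0$ for $i\notin[r]$, and
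$$P(z)=\prod_{i=1}^r(1-q^iz)^{\mu_i}=\sum_{j=0}^Nc_jz^j,\qquad c_j\in\Z[q].$$
An identity of MacMahon \cite[Vol.~2, \S462]{Mac} gives the first equality
in
\begin{equation}\label{eq:macmahon}
\frac{C_\lambda(x,q)}{\prod_{j=0}^N(1-xq^j)}
=\sum_{n\ge0}x^n\prod_{i=1}^m\binom{\lambda_i+n}n_{\!q}
=\sum_{n\ge0}\frac{P(q^n)}{P(1)}x^n
=\frac1{P(1)}\sum_{j=0}^N\frac{c_j}{1-xq^j}.
\end{equation}
Define a $\Q(q)$-linear map $\LL\colon\Q(q)[z^{\pm1}]\to\Q(q)$ by
$\LL(z^j)=1/(1+q^j)$ for $j\in\Z$. By \eqref{eq:macmahon},
$C_\lambda(-q^{-k},q)=0$ if and only if $\LL(z^{-k}P(z))=0$. Checking on
monomials, we see that every Laurent polynomial $G$ satisfies
\begin{equation}\label{eq:functional}
\LL(G(qz))=\LL(G(z^{-1}))=G(1)-\LL(G(z)).
\end{equation}

Write $k=\mu_1+\dots+\mu_{h-1}+t$ with $h\in[r]$ and $1\le t\le\mu_h$. Put
$G_i(z)=(q^{-i}z)^{-k}P(q^{-i}z)$. For $i\in[r]$ we have $G_i(1)=0$ and
$G_i(qz)=G_{i-1}(z)$, so $\LL(G_{i-1})=-\LL(G_i)$ by \eqref{eq:functional}.
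Up to a sign and a power of $q$, the Laurent polynomial $G_h$ equals
$$G(z)=z^{-t}(1-z)^{\mu_h}\prod_{i\ge1}
(1-q^iz^{-1})^{\mu_{h-i}}(1-q^iz)^{\mu_{h+i}}\in\Z[q][z^{\pm1}].$$
Hence $C_\lambda(-q^{-k},q)=0$ if and only if $\LL(G)=0$. As $G(1)=0$,
equation \eqref{eq:functional} also gives
\begin{equation}\label{eq:odd}
2\LL(G)=\LL\bigl(G(z)-G(z^{-1})\bigr).
\end{equation}

If $\lambda=(r^m)$ with $r$ odd, $m$ even and $k=rm/2$, then $h=(r+1)/2$
and $t=m/2$. So $G(z)=G(z^{-1})$, and $\LL(G)=0$ by \eqref{eq:odd}.

Conversely, assume that $\LL(G)=0$. Each $\LL(z^j)$ is regular at $q=0$,
where it takes the value $1$, $1/2$ or $0$ according as $j>0$, $j=0$ or
$j<0$. For $g\in\Z[z^{\pm1}]$ let $\LL_0(g)$ be the value of $\LL(g)$ at
$q=0$. For $n\ge1$ and $0\le l\le n$ we have
$\sum_{j>l}(-1)^j\binom nj=(-1)^{l+1}\binom{n-1}l$, and hence
\begin{equation}\label{eq:L0}
\LL_0\bigl(z^{-l}(1-z)^n\bigr)=(-1)^l\binom nl\frac{2l-n}{2n}.
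\end{equation}
Setting $q=0$ in $\LL(G)=0$, we deduce that $\mu_h=2t$. So
$g(z)=z^{-t}(1-z)^{2t}$, the value of $G$ at $q=0$, is invariant under
$z\mapsto z^{-1}$.

Suppose that $\mu_{h-i}\ne\mu_{h+i}$ for some $i\ge1$, and take $i$ minimal.
Then
$$G(z)-G(z^{-1})\equiv q^i(\mu_{h-i}-\mu_{h+i})(z-z^{-1})g(z)
\pmod{q^{i+1}}.$$
Applying \eqref{eq:L0} with $n=2t$ and $l=t\mp1$, we get
$$\LL_0\bigl((z-z^{-1})g\bigr)=\frac{(-1)^t}t\binom{2t}{t-1}\ne0.$$
By \eqref{eq:odd}, the coefficient of $q^i$ in $\LL(G)$ is nonzero, a
contradiction.

Thus $\mu_{h-i}=\mu_{h+i}$ for all $i\ge1$. This forces $r=2h-1$ and
$\mu_1=\mu_r$. Hence all of $\mu_1,\dots,\mu_r$ are equal to $m=2t$, so
$\lambda=(r^m)$ and $k=(h-1)m+t=rm/2$.
\end{proof}

\section{Analytic properties: proof of Theorem~\ref{thm:boundary}}
\label{sec:analytic}

Let $\lambda\ne(1,1)$ have $m\ge2$ parts. Put $z=s-(N-2)$ and
$$W(U,V)=\sum_{w\in S_\lambda}\prod_{j\in\Des(w)}UV^{N-1-j}\in\Z[U,V].$$
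Then $C_\lambda(p^{-1-s},p)=W(p^{-z},p^{-1})$ and $W(0,V)=1$. A word with
descent set $\{N-1\}$ is determined by its last letter, which may be any
letter other than $m$. So
$$W(U,0)=1+(m-1)U.$$

\subsection{Zeros of the Euler factors}
By the implicit function theorem there is a real analytic function $u(V)$,
defined near $V=0$, with $W(-u(V),V)=0$ and $u(0)=1/(m-1)$. We claim that
$0<u(V)<1$ for small $V>0$. This is clear if $m>2$.

Let $m=2$, so that $\lambda_1\ge2$. A word on two letters has no two
consecutive descents. Hence $W\equiv1+U+cUV\pmod{V^2}$, where $c$ counts the
words with descent set $\{N-2\}$. One such word is
$1^{\lambda_1-2}2^{\lambda_2}11$, so $c\ge1$. It follows that
$u(V)=1-cV+O(V^2)$, which proves the claim.

For every large prime $p$, the function $W(p^{-z},p^{-1})$ therefore
vanishes at the points
$$z_{p,l}=\frac{-\log u(1/p)+(2l+1)\pi\sqrt{-1}}{\log p},\qquad l\in\Z.$$
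They are nonreal and have positive real part. They are pairwise distinct,
because $\log p/\log p'$ is irrational for distinct primes $p$ and $p'$.

\subsection{Zeros of the Euler product}
There are unique integers $e_k$ such that
$1+(m-1)U=\prod_{k\ge1}(1-U^k)^{-e_k}$ as formal power series. For $n\in\N$
and $\rho<1$ we have
$$W(U,V)\prod_{k\le n}(1-U^k)^{e_k}=1+O\bigl(|U|^{n+1}+|UV|\bigr),$$
uniformly for $|U|\le\rho$ and $|V|\le1$. Hence the product
$$H_n(z)=\prod_p\Bigl(W(p^{-z},p^{-1})\prod_{k\le n}(1-p^{-kz})^{e_k}\Bigr)$$
converges absolutely and locally uniformly for $\real(z)>1/n$. It is
holomorphic there and vanishes at every $z_{p,l}$ in this half-plane. By
\eqref{eq:euler},
$$\dd_{T_\lambda}(s)=H_n(z)\prod_{k\le n}\zeta(kz)^{e_k}
\prod_{i=0}^{N-1}\zeta(s-i).$$
Letting $n$ grow, we recover the meromorphic continuation to $\real(z)>0$.
As $\zeta$ has no nonreal poles, $z_{p,l}$ is a zero of the continued
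function unless $\zeta(kz_{p,l})=0$ for some $k$ with $e_k<0$. In the latter
case we call $z_{p,l}$ \emph{exceptional}.

Fix $\varepsilon>0$ and real numbers $t_1<t_2$, and let
$$R=\{z\in\C\mid0<\real(z)<\varepsilon,\ t_1<\imag(z)<t_2\}.$$
For every sufficiently large prime $p$, the box $R$ contains one of the
points $z_{p,l}$. Choose one and call it $z_p$. We show that not all of the
$z_p$ are exceptional.

If $m=2$, then $1+U=(1-U^2)/(1-U)$, so $e_k<0$ only for $k=2$. The function
$\zeta(2z)$ has finitely many zeros in the bounded set $R$. So only finitely
many $z_p$ are exceptional.

If $m>2$, there is $\delta>0$ with $\real(z_p)\ge\delta/\log p$ for all
large $p$. Suppose that $p\le X$ and $\zeta(kz_p)=0$. Then
$k\real(z_p)\le1$, so $k=O(\log X)$. Thus $kz_p$ is a zero of $\zeta$ in the
critical strip with imaginary part $O(\log X)$. By the Riemann--von~Mangoldt
formula there are $O(\log^2X)$ such zeros. Hence at most $O(\log^3X)$ of the
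points $z_p$ with $p\le X$ are exceptional. For large $X$ this is less than
the number of these points, which is $\gg X/\log X$.

In both cases $R$ contains a zero of the continued function. Since $R$ was
arbitrary, every point of the line $\real(z)=0$ is a limit of zeros. The
zeros of a nonzero meromorphic function cannot accumulate at a point of its
domain, so this line is a natural boundary.\qed

\end{document}
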